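\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rost}{Local equilibrium}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{{\ast}}
\newcommand{\ones}{\hat{1}}
\newcommand{\zeros}{\hat{0}}

\begin{document}

\title{A short proof that three last passage percolation clusters coexist with probability $6-8\log 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} Coupier and Heinrich showed that three competing clusters in exponential last passage percolation are all unbounded with probability $6-8\log 2$. Their proof relies on the theory of the TASEP speed process. We give a short proof whose only outside input is Rost's local equilibrium theorem for the ordinary TASEP. It goes through an exact identity, valid at every finite time, between the lifetime of the central cluster and the row lengths of the infected region.

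\section{Introduction}

In directed \emph{last passage percolation} (LPP) on $\N^2$ with exponential weights, the geodesics from the origin form a random tree. Its branches at $(0,2)$, $(1,1)$ and $(2,0)$ are three \emph{clusters} competing for the quadrant. The outer two are always unbounded, but they may enclose the central one. If they do not, the clusters are said to \emph{coexist}. \textsc{Coupier} and \textsc{Heinrich} \cite{CH} proved that this happens with probability $6-8\log 2$.

They reduce the problem to the collision of two second class particles, started at distance $n$, in the totally asymmetric simple exclusion process (TASEP). \textsc{Ferrari}, \textsc{Gon\c{c}alves} and \textsc{Martin} \cite{FGM} had computed the collision probability for $n=1,2$ and conjectured the value $2/(n+2)$ in general. This is the hard step, and \cite{CH} takes it from Theorem 7.1 of \textsc{Amir}, \textsc{Angel} and \textsc{Valk\'o} \cite{AAV}. That theorem belongs to the theory of the TASEP speed process. The theory uses the strong law of \textsc{Mountford} and \textsc{Guiol} \cite{MG}, the identification of the joint law of the speeds with a stationary measure of the multi-type TASEP, and the description of such measures by \textsc{Angel} \cite{Angel} and by \textsc{Ferrari} and \textsc{Martin} \cite{FM}.

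The proof below needs neither asymptotic speeds nor multi-type stationary measures. Consider a \emph{single} second class particle, and let $K_t$ be the number of consecutive particles just ahead of it at time $t$. We make two observations.
\begin{itemize}
\item Two second class particles at initial distance $n$ collide by time $t$ with probability $\P(K_t\geq n)$ (Lemma \ref{lem:collision}).
\item Replace the second class particle by a hole, or else by a hole followed by a particle. This gives two ordinary TASEPs, the second started one jump after the first. They differ only in one run of particles, whose length is $K_t$ in the first and $K_t+1$ in the second. So the law of $K_t$ is the time derivative of expected run counts in the ordinary TASEP (Lemma \ref{lem:runs}).
\end{itemize}
The growth rate of these counts follows from the 1981 theorem of \textsc{Rost} \cite{Rost}, which is the only result we use without proof.

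Several tools are borrowed, and are proved again here. The representation of a second class particle by a hole--particle pair is due to \textsc{Ferrari} and \textsc{Pimentel} \cite{FP}; see \textsc{Gon\c{c}alves} \cite{Gon} for the related coupling with the zero-range process. The first observation rests on a symmetry found by \textsc{Angel}, \textsc{Holroyd} and \textsc{Romik} \cite{AHR} and extended in \cite{AAV,BB}; it is applied in a similar way to two neighbouring particles in \cite{AAV}. The idea of combining the backward equation with local equilibrium appears in \cite{FGM}. Section \ref{sec:lpp} is a condensed form of the reduction in \cite{FGM,CH}, without competition interfaces. Our contribution is the run-counting identity which, joined to the first observation, handles all distances $n$ at once.

Section \ref{sec:results} defines the model and states the theorems. The two observations are established in Section \ref{sec:tasep}, and Section \ref{sec:lpp} connects them to LPP. The remaining proofs are gathered in Section \ref{sec:proofs}.

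\section{Coexistence and lifetime results}
\label{sec:results}

Let $\N=\{0,1,2,\ldots\}$ and let $\omega(z)$, $z\in\N^2$, be independent exponential weights of mean $1$. Among the paths from the origin to $z$ with steps $(1,0)$ and $(0,1)$, almost surely exactly one has maximal total weight. This path is the \emph{geodesic} to $z$, and its weight $G(z)$ satisfies
\begin{equation}
\label{eq:rec}
G(z)=\omega(z)+\max\{G(z-(1,0)),\,G(z-(0,1))\},
\end{equation}
where $G=0$ outside $\N^2$. For $s\in\{(0,2),(1,1),(2,0)\}$, the cluster $C(s)$ consists of the sites whose geodesic visits $s$. Each of $C(0,2)$ and $C(2,0)$ contains a half-line, so coexistence means that $C(1,1)$ is unbounded.

\begin{theorem}[\textsc{Coupier} and \textsc{Heinrich}]
\label{thm:coex}
The cluster $C(1,1)$ is unbounded with probability $6-8\log2$.
\end{theorem}

The \emph{infected region} at time $t$ is $A_t=\{z\in\N^2:G(z)\leq t\}$. Define the \emph{birth time} and the \emph{lifetime} of the central cluster by
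$$
S=\max\{G(1,0),G(0,1)\},\qquad L=\sup\{G(z):z\in C(1,1)\}-S .
$$
Almost surely every $A_t$ is finite, so coexistence is the event $\{L=\infty\}$. Theorem \ref{thm:coex} is obtained by dividing the next identity by $t$ and letting $t\to\infty$.

\begin{theorem}
\label{thm:life}
Let $d_i(t)$ be the number of rows of $A_t$ containing exactly $i$ sites. For every $t\geq0$,
$$
\E\min\{L,t\}=2\,\E\sum_{i\geq1}\bigl(1-2^{-d_i(t)}\bigr).
$$
\end{theorem}

The right-hand side involves neither clusters nor geodesics. The paper \cite{CH} also contains a second theorem, on the density of $C(1,1)$, which we do not revisit.

\section{TASEP and second class particles}
\label{sec:tasep}

\subsection{Words and their dynamics}

A \emph{word} is a sequence, indexed by $\Z$, of letters $1$ (particle), $0$ (hole) and $\st$ (second class particle, or \emph{star}). It equals $1$ far to the left and $0$ far to the right, and has at most two stars. We write $\ones=\cdots111$ and $\zeros=000\cdots$. Unless positions are mentioned, words are taken up to translation.

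A \emph{bond} is the gap between two consecutive letters. It is \emph{active} if its left letter is $1$ or $\st$ and its right letter is $0$ or $\st$. Each active bond \emph{fires} at rate $1$, with the effect
$$
10\to01,\qquad 1\st\to\st1,\qquad \st0\to0\st .
$$
When a bond $\st\st$ fires, the stars \emph{collide} and the process stops. A move increases the number of active bonds by at most one, so this Markov chain does not explode. On words without stars it is the TASEP. We use three initial words.
\begin{itemize}
\item The TASEP started from $\ones\zeros$ is denoted by $\eta_t$.
\item The process started from $\ones\st\zeros$ is denoted by $\zeta_t$. We let $K_t\in\N$ be the number of consecutive $1$'s immediately to the right of its star.
\item For $n\geq1$, the process started from $w_n=\ones\,\st\,0^{n-1}\,\st\,\zeros$ has collision time $T_n\in(0,\infty]$.
\end{itemize}

\subsection{From stars to pairs}

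Let $w[0]$ and $w[01]$ be the words obtained from $w$ by replacing each star by $0$ and by $01$, respectively. The active bonds of $w$ correspond one-to-one, in order, to those of $w[01]$. Firing a bond of $w$ amounts to firing the corresponding bond of $w[01]$, since the moves $1\st\to\st1$ and $\st0\to0\st$ become
\begin{equation}
\label{eq:pairs}
1(01)\to(01)1,\qquad (01)0\to0(01).
\end{equation}
A collision corresponds to the move $(01)(01)\to0011$. This is the representation of \cite{FP}.

As for $w[0]$, its active bonds are those reading $10$ or $1\st$ in $w$, and the move $\st0\to0\st$ leaves it unchanged. We have shown the following.

\begin{lemma}
\label{lem:subst}
The processes $\zeta_t[0]$ and $\zeta_t[01]$ are TASEPs, started from $\ones\zeros$ and from $\ones01\zeros$ respectively.
\end{lemma}

\subsection{From two stars to one star}

Put the label $x$ at each site $x\in\Z$, and attach independent Poisson clocks of rate $1$ to the bonds. When a clock rings, arrange the two adjacent labels in decreasing order. Up to any given time, the bonds that have not rung cut $\Z$ into finite intervals, so this multi-type TASEP is well defined. Let $\pi_t(x)$ be the label at site $x$, and $X_t(i)=\pi_t^{-1}(i)$ the position of label $i$.

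\begin{lemma}[\cite{AHR,AAV}]
\label{lem:sym}
For each $t$, the permutations $\pi_t$ and $X_t$ have the same law.
\end{lemma}

The short proof is recalled in Section \ref{sec:proofsym}.

\begin{lemma}
\label{lem:collision}
For all $n\geq1$ and $t\geq0$, we have $\P(T_n\leq t)=\P(K_t\geq n)$.
\end{lemma}

\begin{proof}
Write $1$ for each negative label, $\st$ for the label $0$, and $0$ for each positive label. The resulting word evolves as $\zeta_t$.

As in \cite[Section 3]{FGM}, now write a second star at the site $M_t=\max_{1\leq i\leq n}X_t(i)$, so that the initial word is $w_n$. While $X_t(0)<M_t$, this star obeys the rules too. Indeed, the label to its right is either negative or larger than $n$, so a ring on that side moves it exactly when the letter there is $0$. A ring on its left has three possible effects.
\begin{itemize}
\item If the label there is negative, the star moves to the left.
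\item If the label is positive, the star stays, because an exchange can only bring another label of $\{1,\ldots,n\}$ to $M_t$.
\item If the label is $0$, it passes the last of the labels $1,\ldots,n$. This is the collision.
\end{itemize}
Two labels in decreasing order stay so forever, hence $\{T_n\leq t\}=\{X_t(0)>M_t\}$.

Apply Lemma \ref{lem:sym}, and then the fact that $x\mapsto\pi_t(x+j)-j$ has the law of $\pi_t$:
\begin{align*}
\P(T_n\leq t)&=\P\bigl(\pi_t(0)>\pi_t(i)\text{ for }1\leq i\leq n\bigr)\\
&=\sum_{j\in\Z}\P\bigl(\pi_t(0)=j,\ \pi_t(i)<j\text{ for }1\leq i\leq n\bigr)\\
&=\sum_{j\in\Z}\P\bigl(\pi_t(-j)=0,\ \pi_t(-j+i)<0\text{ for }1\leq i\leq n\bigr).
\end{align*}
The last sum is $\P(K_t\geq n)$, split according to the position $-j$ of the star.
\end{proof}

\subsection{From one star to the TASEP}

For $k\geq1$ and a word $w$ without stars, let $R_k(w)$ be the number of occurrences of $01^k$ in $w$. Equivalently, $R_k(w)$ counts the finite maximal runs of $1$'s of length at least $k$. Set $r_k(t)=\E R_k(\eta_t)$. The next lemma is the key step.

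\begin{lemma}
\label{lem:runs}
For all $k\geq1$ and $t\geq0$,
$$
r_k(t)=\int_0^t\P(K_s=k-1)\,ds .
$$
\end{lemma}

\begin{proof}
Each occurrence of $01^k$ in $\eta_t$ begins with a hole that the rightmost particle has passed. That particle jumps at rate $1$, so $r_k(t)\leq t$.

Let $\tilde r_k(t)$ be the mean of $R_k$ at time $t$ for the TASEP started from $\ones01\zeros$. Around the star, the words $\zeta_t[0]$ and $\zeta_t[01]$ read
$$
\cdots0\,1^{K_t}\,0\cdots\qquad\text{and}\qquad\cdots0\,1^{K_t+1}\,0\cdots,
$$
and they agree elsewhere. Thus $R_k(\zeta_t[01])-R_k(\zeta_t[0])$ is the indicator of $\{K_t=k-1\}$. By Lemma \ref{lem:subst},
$$
\tilde r_k(t)-r_k(t)=\P(K_t=k-1).
$$
On the other hand, $\eta_t$ stays at $\ones\zeros$ for an exponential time and then jumps to $\ones01\zeros$. Hence $r_k(t)=\int_0^te^{-(t-s)}\,\tilde r_k(s)\,ds$. So $r_k$ is absolutely continuous, $r_k(0)=0$, and $r_k'=\tilde r_k-r_k$ almost everywhere.
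\end{proof}

To find the growth rate of $r_k$, place the initial particles of $\eta_t$ on the sites $x\leq0$. We use the following classical theorem; see also \cite{Ferrari} for a self-contained proof.

\begin{rost}[\textsc{Rost} \cite{Rost}]
For each $u\in(-1,1)$, the law of $(\eta_t(\lfloor ut\rfloor+x))_{x\in\Z}$ converges weakly, as $t\to\infty$, to the Bernoulli product measure of density $(1-u)/2$.
\end{rost}

Integrating over $u$ gives the next statement. The details are in Section \ref{sec:proofrate}.

\begin{lemma}
\label{lem:rate}
For each $k\geq1$, as $t\to\infty$ through the integers,
$$
\frac{r_k(t)}{t}\longrightarrow2\int_0^1(1-\rho)\rho^k\,d\rho .
$$
\end{lemma}

\section{LPP model and two-star words}
\label{sec:lpp}

\subsection{\textsc{Rost}'s encoding}

The \emph{predecessors} of a site $z$ are those of $z-(1,0)$ and $z-(0,1)$ that lie in $\N^2$. A \emph{corner} is an uninfected site all of whose predecessors are infected. By \eqref{eq:rec} and lack of memory, $A_t$ is the Markov chain in which each corner is infected at rate $1$.

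Draw each site $z$ as the square $z+[0,1]^2$, and follow the boundary of the uninfected part of the quadrant from north to east. Write $1$ for a step down and $0$ for a step right. The corners are then exactly the active bonds, and infecting one turns $10$ into $01$. So this word is the TASEP $\eta_t$ \cite{Rost}. Its finite maximal runs of $1$'s are formed by the right ends of the nonempty rows of equal length, whence
\begin{equation}
\label{eq:rows}
R_k(\eta_t)=\#\{i\geq1:d_i(t)\geq k\}.
\end{equation}

\subsection{The first infections}

Reflection in the diagonal preserves $L$, so conditioning on $G(1,0)<G(0,1)$ does not change its law. We work under this conditioning in the rest of Section \ref{sec:lpp} and in Section \ref{sec:prooflife}.

Between the times $G(1,0)$ and $S=G(0,1)$ there are exactly two corners: the site $(0,1)$ and the first uninfected site of the horizontal axis. Each is equally likely to be infected next. Therefore
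\begin{equation}
\label{eq:N}
A_S=\{(0,1)\}\cup\{(0,0),\ldots,(N,0)\},\qquad\text{with }\ \P(N=n)=2^{-n}\quad(n\geq1).
\end{equation}
In terms of words, $\eta_S=\ones\,01\,0^{N-1}\,01\,\zeros=w_N[01]$.

\subsection{From the central cluster to the stars}

Start a two-star word at time $S$ from $w_N$, and fire its bonds whenever the corresponding bonds of $\eta$ fire. By \eqref{eq:pairs}, replacing its stars by $01$ gives $\eta_{S+t}$ for all $t<T$, where $S+T$ is the time of the collision. By the strong Markov property, given $N=n$, the variable $T$ has the law of $T_n$.

\begin{lemma}
\label{lem:life}
Almost surely, $L=T$.
\end{lemma}

The reason, checked in Section \ref{sec:prooflife}, is that the corners in $C(1,1)$ are those lying between the two stars.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:sym}}
\label{sec:proofsym}

For a permutation $\pi$ of a finite interval, let $\sigma_x\pi$ be the result of a ring at the bond $(x,x+1)$. Put $\sigma'_y\pi=(\sigma_y\pi^{-1})^{-1}$. This operation exchanges the labels $y$ and $y+1$ if $y$ is to the left of $y+1$, and does nothing otherwise.

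The operations $\sigma_x$ and $\sigma'_y$ commute. If the labels at $x,x+1$ are $y,y+1$ in some order, both compositions just put them in decreasing order. If not, neither exchange affects the comparison that triggers the other, and an exchange of sites commutes with an exchange of labels. Since also $\sigma_x\id=\sigma'_x\id$, we get
$$
\sigma_{x_m}\cdots\sigma_{x_1}\id
=\sigma'_{x_1}\sigma_{x_m}\cdots\sigma_{x_2}\id
=\cdots
=\sigma'_{x_1}\cdots\sigma'_{x_m}\id
=(\sigma_{x_1}\cdots\sigma_{x_m}\id)^{-1}.
$$
Apply this in each finite interval cut out by the bonds that do not ring in $[0,t]$. It shows that reversing time in $[0,t]$ turns $\pi_t$ into its inverse. This reversal preserves the law of the clocks. \qed

\subsection{Proof of Lemma \ref{lem:rate}}
\label{sec:proofrate}

At time $t$, the rightmost particle is at $\Pi$ and the leftmost hole is at $1-\Pi'$, where $\Pi$ and $\Pi'$ are Poisson variables of mean $t$. So at most $|\Pi-t|+|\Pi'-t|$ occurrences of $01^k$ begin outside $[-t,t)$, and this bound has mean at most $2\sqrt t$. Let $p_t(x)$ be the probability that an occurrence begins at $x$. For integer $t$,
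$$
\frac{r_k(t)}{t}=\int_{-1}^1p_t(\lfloor ut\rfloor)\,du+O(t^{-1/2}).
$$
By local equilibrium, the integrand tends to $(1-\rho)\rho^k$ with $\rho=(1-u)/2$. Bounded convergence finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:life}}
\label{sec:prooflife}

By \eqref{eq:rec}, the geodesic to a site comes from the predecessor that is infected last. Hence, after time $S$,
\begin{equation}
\label{eq:inherit}
\text{a corner created by the infection of $z$ belongs to the cluster of $z$.}
\end{equation}
Before the collision, the corners correspond to the active bonds of the two-star word. Call a bond \emph{inner} if it lies between the stars. We claim that a corner belongs to $C(1,1)$ if and only if its bond is inner.

At time $S$ the corners are $(0,2)$, $(1,1)$ and $(N+1,0)$, and the claim holds. Suppose that it holds just before a bond $e$ fires without collision. A star can cross only $e$ in this move, so every other bond keeps its status, inner or not. The claim therefore persists for the old corners.

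A new corner sits at a bond $e'$ adjacent to $e$. The letter between $e$ and $e'$ was not a star before the move. Indeed, the other letter of $e'$ is unchanged, and a star is allowed on either side of an active bond, so $e'$ would have been active already. Thus $e'$ is inner exactly when $e$ was, and \eqref{eq:inherit} gives the claim for the new corner.

There is always an active inner bond: move right from the left star up to the first letter that is not a $1$. So if $T=\infty$, the cluster $C(1,1)$ has an uninfected site at all times, and $L=\infty$.

If $T<\infty$, the corner infected at time $S+T$ is the only one in $C(1,1)$, and the move $0101\to0011$ creates no corner. By \eqref{eq:inherit}, no later corner belongs to $C(1,1)$. Hence $L=T$. \qed

\subsection{Proof of Theorems \ref{thm:coex} and \ref{thm:life}}

By \eqref{eq:N} and Lemmas \ref{lem:life} and \ref{lem:collision},
$$
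\P(L>s)=\sum_{n\geq1}2^{-n}\,\P(T_n>s)=\sum_{n\geq1}2^{-n}\,\P(K_s<n)=\E\,2^{-K_s}.
$$
Integrate over $s\in[0,t]$ and use Lemma \ref{lem:runs}:
\begin{equation}
\label{eq:main}
\E\min\{L,t\}=\sum_{k\geq1}2^{1-k}\,r_k(t).
\end{equation}
In view of \eqref{eq:rows} and of $\sum_{k=1}^{d}2^{1-k}=2(1-2^{-d})$, this is Theorem \ref{thm:life}.

Now divide \eqref{eq:main} by $t$ and let $t\to\infty$ through the integers. The left-hand side tends to $\P(L=\infty)$. Since $r_k(t)\leq t$, Lemma \ref{lem:rate} may be applied term by term on the right. We obtain
\begin{align*}
\P(L=\infty)&=\sum_{k\geq1}2^{2-k}\int_0^1(1-\rho)\rho^k\,d\rho
=4\int_0^1\frac{\rho(1-\rho)}{2-\rho}\,d\rho\\
&=4\int_0^1\Bigl(1+\rho-\frac{2}{2-\rho}\Bigr)d\rho
=6-8\log2,
\end{align*}
which is Theorem \ref{thm:coex}. \qed

\medskip
The same argument for a fixed $n$ gives $\E\min\{T_n,t\}=r_1(t)+\cdots+r_n(t)$, and so
$$
\P(T_n=\infty)=\sum_{k=1}^n\frac{2}{(k+1)(k+2)}=1-\frac{2}{n+2}.
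$$
This recovers the formula conjectured in \cite{FGM} and first proved in \cite{AAV}.

\end{document}
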